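\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\uu}{\mathscr U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vep}{\varepsilon}
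\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Volume-preserving aromatic integrators]{Integral aromas and exactly volume-preserving aromatic integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct aromatic integrators of arbitrary order that preserve volume exactly for every divergence-free vector field, on $\RR^d$ and on every Lie group. The Taylor expansion of such an integrator is a single aromatic series, independent of the group and of its dimension. In each dimension, a step is given by a finite formula made of derivatives of the vector field, nested one-dimensional integrals and finite systems of implicit equations. This answers the existence question for volume-preserving aromatic B-series methods, with integrals admitted as in the method of Feng and Shang. The main tool is an equivariant solution of the prescribed Jacobian equation by quadratures. The formula grows with the dimension, and we make no claim of efficiency.
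\end{abstract}

\subjclass[2020]{65P10, 65L06, 41A58, 16R30, 17B35}
\keywords{volume preservation, aromatic B-series, Lie-group method, post-Lie-Rinehart algebra, prescribed Jacobian equation}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

This paper has two aims. One is to solve the prescribed Jacobian equation by finitely many quadratures, without choosing coordinates. The other is to deduce that exactly volume-preserving aromatic integrators exist, both in Euclidean space and on Lie groups.

\subsection{Volume-preserving integrators and aromatic B-series}

The flow of a divergence-free vector field preserves volume. Integrators with the same property were given by Feng and Shang \cite{FS} and by Quispel \cite{Qu}. They require integrals of the vector field and the solution of implicit equations, and they treat the coordinates one after another, so they are not affine equivariant. See \cite[\S VI.9]{HLW} for an account. For energy preservation, one integral is enough to obtain a B-series method, namely the averaged vector field method \cite{QM}. For volume there is no such method: Chartier and Murua \cite{CM} and Iserles, Quispel and Tse \cite{IQT} proved that the exact flow is the only volume-preserving B-series method.

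These proofs involve traces of derivatives of the vector field, now called aromas. Munthe-Kaas and Verdier \cite{MV} showed that local affine equivariant methods expand in aromatic B-series, and observed that the obstruction disappears for such formal series. This led to the question whether a volume-preserving aromatic B-series \emph{method} exists. As Bogfjellmo \cite{Bo} pointed out, what was missing is an equation that defines the update map. Laurent, McLachlan, Munthe-Kaas and Verdier \cite{LMMV} described all formal solutions by means of the aromatic bicomplex, and proved that none of them is an aromatic Runge-Kutta method. See \cite{La,DL} for further results on the formal problem.

\subsection{Post-Lie-Rinehart algebras and Lie-group methods}

On a Lie group, vector fields form a post-Lie algebra, and B-series are replaced by Lie-Butcher series \cite{ML}. Busnot Laurent, Li and Sheng \cite{BLS} showed that aromatic vector fields form a post-Lie-Rinehart algebra whose enveloping algebra is a post-Hopf algebroid. They used it to define aromatic flows on Lie groups, gave a method that preserves volume to third order, and stated the construction of exactly divergence-free methods as an open problem.

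Subsequently, the free tracial post-Lie-Rinehart algebra was described by planar aromatic trees in \cite{Ra,BMV}. The paper \cite{BMV} also gives a procedure for designing pseudo-divergence-free Lie-group methods. These preserve volume up to a finite order in the step size, and exact preservation is recorded there as open even on $\RR^d$.

\subsection{Main results and outline of the paper}

Our main result is Theorem~\ref{thm:main}: \emph{for every $p\geq1$ there is an aromatic method of order $p$, defined on all Lie groups, which preserves volume exactly for every smooth divergence-free vector field and is computed by finitely many quadratures in each dimension.} On $\RR^d$ it is an affine equivariant aromatic B-series method whose coefficients do not depend on $d$. No genericity assumption is made on the vector field. The permitted operations are listed in Definition~\ref{defn:quadratures}, and solving a differential equation is not among them. The size of the formula depends on $d$, so we do not obtain the dimension-independent complexity that is also asked for in \cite{LMMV}.

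The method is a truncated Lie-Butcher series followed by finitely many corrections. The volume defect at each stage is the divergence of a known vector field, and a correction transports mass so as to cancel this field. If $d$ aromas formed a coordinate system, one could transport along their coordinate curves, one at a time. The difficulty is that aromas can be dependent, or all zero, while the formula has to be regular for every vector field. We therefore argue by induction on two ranks: that of the differentials of the aromas, and that of the trace form on an algebra of endomorphisms. Quadratures cancel the defect across the level sets of the aromas, and an implicit equation cancels it along them, up to a nilpotent error. The defect is thereby pushed down a finite chain of determinantal ideals, the last of which is zero.

Several ingredients are classical. The flux of an isotopy is used as in Moser \cite{Mo}, and transport along one coordinate at a time goes back to Knothe \cite{Kn} and Moser. Correcting the Jacobian of an integrator by an integral is an idea of Quispel \cite{Qu}. We clear denominators as in Tougeron's implicit function theorem \cite{To}, and we combine the Cayley-Hamilton and Nagata-Higman theorems as in Procesi's work on matrix invariants \cite{Pr}.

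In Section~\ref{sec:aromas}, we introduce integral aromas and establish their basic properties. In Section~\ref{sec:flux}, we prove that every vector field built from them is the flux of finitely many explicit isotopies (Theorem~\ref{thm:flux}). In Section~\ref{sec:methods}, we construct the integrators (Theorem~\ref{thm:main}) and show that they can also retain all affine symmetries and reversing symmetries (Corollary~\ref{coro:symmetric}).

\medskip
\noindent
{\bf Convention.}
All Lie groups are real and finite-dimensional, and all maps are smooth. Identities involving the step size $h$ are identities of germs at $h=0$. Thus they hold on any given compact set when $|h|$ is small enough. An empty determinant is $1$, and $\adj$ denotes the adjugate of a matrix.

\section{Integral aromas}\label{sec:aromas}

In this section, we first recall aromatic series on Lie groups. Then we enlarge the algebra of aromas so that it is closed under quadratures and implicit equations, and study the associated vector fields and endomorphisms.

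\subsection{Vector fields on Lie groups and aromatic methods}

Let $G$ be a Lie group with Lie algebra $\g$. For a function $\phi$ on $G$ with values in a vector space, put
\[
\phi'(y)\xi=\frac{d}{dt}\Big|_{t=0}\phi(y\exp t\xi),\quad y\in G,\ \xi\in\g.
\]
For real $\phi$ we also write $d\phi$ for $\phi'$. We regard vector fields as maps $X:G\to\g$, acting on functions by $X[\phi]=\phi'X$. They form a post-Lie algebra under the pointwise bracket and the product $X\rhd Y=Y'X$ \cite{ML}. Let $\Div X=\tr X'$, and let $\mu$ be a right-invariant volume form. Constant vector fields generate right translations, so $\mathcal L_X(\rho\mu)=\Div(\rho X)\mu$ for every function $\rho$.

For a vector field $\Omega$, define
\[
e_\Omega(y)=y\exp\Omega(y),\qquad E(\Omega)=\int_0^1\exp(\sigma\ad\Omega)\,d\sigma,\qquad N(\Omega)=\id+E(\Omega)\Omega'.
\]
When $G=\RR^d$, we simply have $e_\Omega(y)=y+\Omega(y)$ and $E(\Omega)=\id$.

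\begin{lemma}\label{lem:transport}
We have $e_\Omega^*\mu=\det N(\Omega)\,\mu$. Let $\Omega_t$ be a family of vector fields with $N(\Omega_t)$ invertible, let $a,\rho$ be functions on $G$, and put
\begin{equation}\label{eq:X-rho}
X_t=N(\Omega_t)^{-1}E(\Omega_t)\,\partial_t\Omega_t,\qquad \rho_t=(\rho\circ e_{\Omega_t})\det N(\Omega_t).
\end{equation}
Then the tangent map of $e_{\Omega_t}$ sends $X_t$ to $\partial_te_{\Omega_t}$, and
\begin{equation}\label{eq:transport}
\partial_t(a\circ e_{\Omega_t})=X_t[a\circ e_{\Omega_t}],\qquad \partial_t\rho_t=\Div(\rho_tX_t).
\end{equation}
\end{lemma}
\begin{proof}
Move tangent vectors from $y\exp\Omega(y)$ to $y$ by right translation, which preserves $\mu$, and identify $T_yG$ with $\g$ by left translation. By the formula for the differential of $\exp$, the tangent map of $e_\Omega$ becomes $N(\Omega)$, and $\partial_te_{\Omega_t}$ becomes $E(\Omega_t)\partial_t\Omega_t$. This proves the first two assertions. Hence $\partial_te_{\Omega_t}^*\omega=\mathcal L_{X_t}e_{\Omega_t}^*\omega$ for every differential form $\omega$. Taking $\omega=a$ and $\omega=\rho\mu$ gives Eq.~\eqref{eq:transport}.
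\end{proof}

A {\bf system} is a pair $(G,F)$ of a Lie group and a vector field on it. Its dimension is that of $G$. A {\bf universal function} with parameters $x\in\RR^m$ assigns to every system the germ, along $\{h=0\}$, of a real function of $(h,x,y)\in\RR\times\RR^m\times G$. Universal vector fields, covectors and endomorphisms are defined in the same way, with values in $\g$, $\g^*$ and $\End(\g)$. Derivatives on $G$ are always taken with $h$ and $x$ fixed.

Let $f=hF$, and let $\cT$ be the post-Lie algebra of universal vector fields generated by $f$. A {\bf word} is a nonempty product of endomorphisms of the form $\tau'$ or $\ad\tau$ with $\tau\in\cT$. The traces of words generate a unital real algebra $\cA$, whose elements are called {\bf aromas}. Both $\cT$ and $\cA$ are graded by the degree in $h$, with finite-dimensional components. For $\tau,\eta\in\cT$, we have
\[
\tau[\eta']=(\tau\rhd\eta)'-\eta'\tau'+\eta'\ad\tau,\qquad \tau[\ad\eta]=\ad(\tau\rhd\eta),
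\]
so $\cT$ acts on $\cA$ by derivations.

As in \cite[\S\S3.3 and 4]{BLS}, we obtain the action post-Hopf algebroid $\cA\otimes\uu(\cT)$. It acts on functions $\cA$-linearly in the first argument, by
\[
(X_1\cdots X_k)\rhd\phi=\sum X_1^{i_1}\cdots X_k^{i_k}\,\xi_{i_1}[\cdots\xi_{i_k}[\phi]\cdots],
\]
where $(\xi_i)$ is a basis of $\g$. This action preserves $\cA$, and composition of the operators is given by the Grossman-Larson product $*_\rhd$. If $\Omega$ vanishes at $h=0$, Taylor's formula gives the expansion in $h$
\begin{equation}\label{eq:taylor}
\phi\circ e_\Omega\sim\exp^{\cdot}(\Omega)\rhd\phi,\qquad \exp^\cdot(\Omega)=\sum_{k\geq0}\frac{\Omega^{\cdot k}}{k!}.
\end{equation}

\begin{defn}
A {\bf method} assigns to every system the germ along $\{h=0\}$ of a map $(h,y)\mapsto\psi_h(y)\in G$ with $\psi_0=\id$. It has {\bf order} $p$ if it agrees with the flow of $F$ up to $O(h^{p+1})$. It is {\bf aromatic} if there is a formal series $S=\sum_kS_k$, with $S_k\in\cA\otimes\uu(\cT)$ of degree $k$, such that $\phi\circ\psi_h\sim S\rhd\phi$ for every system and every function $\phi$.
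\end{defn}

This is the notion of an aromatic flow in \cite{BLS}, with one series required for all systems. On $\RR^d$, taking for $\phi$ the coordinate functions shows that an aromatic method expands in an aromatic B-series with coefficients independent of $d$.

\subsection{Quadratures and integral aromas}

\begin{defn}\label{defn:quadratures}
Fix a dimension $d$. A {\bf program} takes as input $h$, some real parameters, a point $y\in G$ and the structure constants of $\g$ in a basis. It produces numbers and points of $G$ by finitely many steps of the following kinds:
\begin{enumerate}[(a)]
\item forming real constants, sums, products and matrix exponentials;
\item forming $q\exp\xi$ from a point $q$ and the components of $\xi\in\g$;
\item evaluating at a point a component of $F$, or an iterated derivative of it along the basis;
\item integrating the output of a shorter program over $[0,1]$ with respect to a parameter;
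\item solving a finite system $z=b(z)$, where $b$ is the output of a shorter program and does not depend on $z$ when $h=0$.
\end{enumerate}
A universal function or a method is {\bf computed by quadratures} if, for each $d$, one program gives its value on all systems of dimension $d$.
\end{defn}

The system in (e) has a unique solution germ by the implicit function theorem, and fixed-point iteration converges to it for small $h$.

\begin{defn}\label{defn:integral-aromas}
The class $\cS$ of {\bf integral aromas} is the smallest class of universal functions with the following properties. Here $\cV$ denotes the class of \emph{finite} sums $\sum_la_l\tau_l$ with $a_l\in\cS$ and $\tau_l\in\cT$.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Aromas and parameters belong to $\cS$. The class is closed under sums, products, adding unused parameters, and substituting elements of $\cS$ for parameters.
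\item\label{Q2} If $a\in\cS$ and $\Omega\in\cV$, then $a\circ e_\Omega\in\cS$.
\item\label{Q3} If $a\in\cS$ and $t$ is a parameter, then $\partial_ta\in\cS$ and $\int_0^1a\,dt\in\cS$.
\item\label{Q4} If $b_1,\dots,b_k\in\cS$ have parameters $(z,x)$ with $z\in\RR^k$, and do not depend on $z$ at $h=0$, then the components of the solution $z(x)$ of $z=b(z,x)$ belong to $\cS$.
\item\label{Q5} If $M$ is a square matrix over $\cS$ which is nilpotent at $h=0$, then the entries of $\exp M$ belong to $\cS$.
\end{enumerate}
\end{defn}

Note that every element of $\cV$ vanishes at $h=0$. An {\bf affine isomorphism} from $(G,F)$ to $(\tilde G,\tilde F)$ is a Lie group isomorphism followed by a left translation, which carries $F$ to $\tilde F$. A {\bf suspension} of $(G,F)$ is a system $(G\times\RR^k,(F,0))$ with $k\geq1$.

\begin{prop}\label{prop:basic}
Every integral aroma $a$ has the following properties.
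\begin{enumerate}[label={\rm(\roman*)}]
\item Each term of its Taylor expansion in $h$ is a polynomial in the parameters with coefficients in $\cA$. In particular, its value at $h=0$ depends neither on $y$ nor on the system.
\item It depends on $(h,F)$ only through $hF$, and it is invariant under affine isomorphisms.
\item Its value on a suspension of $(G,F)$ is the pullback of its value on $(G,F)$.
\item It is computed by quadratures.
\end{enumerate}
\end{prop}
\begin{proof}
We argue by induction on the construction of $a$. Properties (ii) and (iii) hold for aromas, their vector analogues hold for $\cT$, and each operation preserves them.

Property (i) is clearly preserved by \ref{Q1} and \ref{Q3}. For \ref{Q2} it follows from Eq.~\eqref{eq:taylor}. In \ref{Q4}, each term in the expansion of $z$ is obtained by substituting the preceding terms into the expansion of $b$. In \ref{Q5}, a power of $M$ is $O(h)$, so finitely many terms of the exponential series contribute to each degree.

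For (iv), all operations except differentiation are given directly by programs. So it suffices to show that the derivative of a program with respect to a parameter $t$ is a program. We induct on its length, recording the derivative of a point $q$ as $q^{-1}\partial_tq\in\g$. Steps (a) and (c) are differentiated by the chain rule and Duhamel's formula, and step (b) by
\[
(q\exp\xi)^{-1}\partial_t(q\exp\xi)=\exp(-\ad\xi)\big(q^{-1}\partial_tq+E(\xi)\partial_t\xi\big).
\]
Step (d) is differentiated under the integral sign. In step (e), the derivative $\dot z$ solves $\dot z=(\partial_zb)\dot z+\partial_tb$, which is again a system of the kind (e).
\end{proof}

\subsection{The algebra of endomorphisms}\label{sec:endo}

From here to the end of Section~\ref{sec:flux}, we fix $d\geq1$ and restrict all universal objects to systems of dimension $d$, keeping the notation $\cS$ and $\cV$. By Proposition~\ref{prop:basic}(i), the conditions at $h=0$ in \ref{Q4} and \ref{Q5} can be checked in any one dimension. Hence the restricted classes still satisfy \ref{Q1}--\ref{Q5}.

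Let $\Lambda$ be the $\cS$-module of universal covectors $\lambda$ such that $\lambda(\tau)\in\cS$ for all $\tau\in\cT$. Let $\cE$ be the $\cS$-span of the identity, the words, and the endomorphisms
\[
\tau\otimes\lambda:\ \xi\mapsto\lambda(\xi)\tau,\qquad \tau\in\cT,\ \lambda\in\Lambda.
\]
We write $\cS_0,\cV_0,\cE_0$ for the elements without parameters, and $\cS^\circ,\cE^\circ$ for the elements that vanish at $h=0$.

\begin{lemma}\label{lem:closure}
The following statements hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cE$ is an $\cS$-algebra with $\cE\cV\subseteq\cV$, $\Lambda\cE\subseteq\Lambda$ and $\tr\cE\subseteq\cS$. The classes $\cV$, $\Lambda$ and $\cE$ are closed under substitution, differentiation and integration in the parameters.
\item If $a\in\cS$ and $v\in\cV$, then $da\in\Lambda$ and $v',\ad v\in\cE^\circ$.
\item If $a\in\cS^\circ$, then $(1+a)^{-1}\in\cS$. If $A\in\cE^\circ$, then $\det(\id+A)\in1+\cS^\circ$ and $(\id+A)^{-1}\in\cE$.
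\item If $\Omega\in\cV$, then $E(\Omega)\in\id+\cE\ad\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Words map $\cT$ to $\cT$, and $(\tau\otimes\lambda)(\eta\otimes\kappa)=\lambda(\eta)\,\tau\otimes\kappa$. Also, $\tr\id=d$ and $\tr(\tau\otimes\lambda)=\lambda(\tau)$. Parameters occur only in scalar coefficients and in covectors. This gives (i).

For (ii), note that $da(\tau)=\partial_t(a\circ e_{t\tau})|_{t=0}\in\cS$ and $(a\tau)'=a\tau'+\tau\otimes da$.

For (iii), the function $(1+a)^{-1}$ solves $z=1-az$. The coefficients of the characteristic polynomial of an element of $\cE$ lie in $\cS$ by Newton's identities. The remaining assertions follow from this and the Cayley-Hamilton theorem.

For (iv), we have $E(\Omega)-\id=\big(\int_0^1(1-\sigma)\exp(\sigma\ad\Omega)\,d\sigma\big)\ad\Omega$. Let $M$ be the companion matrix of the characteristic polynomial of $\ad\Omega$. It is nilpotent at $h=0$. By the Cayley-Hamilton theorem, $\exp(\sigma\ad\Omega)=\sum_{k<d}c_k(\ad\Omega)^k$, where $(c_k)$ is the first column of $\exp(\sigma M)$. Now apply \ref{Q5} and (i).
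\end{proof}

We will use Lemma~\ref{lem:closure} without further mention.

\section{The prescribed Jacobian equation by quadratures}\label{sec:flux}

In this section, we introduce chains of moves and their fluxes. After two algebraic lemmas, we construct moves along and across the level sets of integral aromas. Finally we combine them to show that every element of $\cV_0$ is the flux of a chain.

\subsection{Moves and fluxes}

\begin{defn}
A {\bf density} is an element $\rho\in\cS_0$ equal to $1$ at $h=0$. A {\bf move} is an element $\Omega_t\in\cV$ with one parameter $t$ such that $\Omega_0=0$. Its {\bf flux} relative to $\rho$ is
\[
\Phi=\int_0^1\rho_tX_t\,dt\ \in\ \cV_0,
\]
where $\rho_t$ and $X_t$ are given by Eq.~\eqref{eq:X-rho}. We call $\rho_1$ the {\bf final density} of the move.

A {\bf chain} is a finite sequence of moves $\Omega^1,\dots,\Omega^n$. Its {\bf map} is $P=e_{\Omega^1_1}\circ\cdots\circ e_{\Omega^n_1}$. Its flux relative to $\rho$ is the sum of the fluxes of its moves, the first taken relative to $\rho$ and each later one relative to the final density of its predecessor. The chain is {\bf subordinate} to $v\in\cV_0$ if all its moves lie in $\cE v$.
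\end{defn}

By Lemma~\ref{lem:transport}, a chain with map $P$ and flux $\Phi$ relative to $\rho$ satisfies
\begin{equation}\label{eq:flux}
P^*(\rho\mu)=(\rho+\Div\Phi)\,\mu.
\end{equation}

\begin{exam}
On $\RR^d$, the move $\Omega_t=tv$ has flux $\int_0^1\adj(\id+tv')v\,dt$ relative to $1$. This is $v$ up to terms of higher order. Repeating the construction on the remainder achieves the flux $v$ as a formal series, but in general it takes infinitely many moves. Our task is to make the process stop.
\end{exam}

Our moves will be obtained by substituting integral aromas into families with constant parameters.

\begin{lemma}\label{lem:substitution}
Let $\rho$ be a density, and let $\Omega(x)\in\cV$ have parameters $x\in\RR^s$, with $\Omega(0)=0$. Put
\[
X_i(x)=N(\Omega(x))^{-1}E(\Omega(x))\,\partial_{x_i}\Omega(x),\qquad \varrho(x)=(\rho\circ e_{\Omega(x)})\det N(\Omega(x)).
\]
For $\theta\in(\cS_0)^s$, the flux of the move $\Omega_t=\Omega(t\theta)$ relative to $\rho$ is
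\begin{equation}\label{eq:substitution}
\sum_{i,k}\int_0^1\adj(1+tM)_{ik}\,\theta_k\,(\varrho X_i)(t\theta)\,dt,\qquad M_{ik}=d\theta_i\big(X_k(t\theta)\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $N$ and $X_i$ for the values of $N(\Omega(x))$ and $X_i(x)$ at $x=t\theta$, and put $L=\id+t\sum_iX_i\otimes d\theta_i$. The chain rule gives
\[
N(\Omega_t)=NL,\qquad E(\Omega_t)\partial_t\Omega_t=N\sum_k\theta_kX_k.
\]
Hence the integrand of the flux is $\varrho(t\theta)(\det L)L^{-1}\sum_k\theta_kX_k$. Now $\det L=\det(1+tM)$ and $LX_k=\sum_i(1+tM)_{ik}X_i$, which gives the formula.
\end{proof}

\begin{defn}
Let $\fa$ be a two-sided ideal of $\cE_0$. We say that $A\in\cE_0$ is {\bf realizable modulo} $\fa$ if, for every density $\rho$ and every $v\in\cV_0$, there is a chain subordinate to $v$ whose flux relative to $\rho$ lies in $Av+\fa v$. We denote the set of such $A$ by $\cR(\fa)$.
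\end{defn}

\begin{lemma}\label{lem:realizable}
Let $\fa$ and $\fb$ be two-sided ideals of $\cE_0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cR(\fa)$ is a right ideal of $\cE_0$ containing $\fa$.
\item If $\fb\subseteq\cR(\fa)$, then $\cR(\fb)\subseteq\cR(\fa)$.
\item If $\id\in\cR(\fa)$, then $\id\in\cR(\fa^n)$ for all $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The empty chain realizes the elements of $\fa$, and sums are realized by concatenating chains. If $A\in\cR(\fa)$ and $B\in\cE_0$, applying the definition to $Bv$ in place of $v$ shows that $AB\in\cR(\fa)$.

(ii) Given a chain with flux $Av+Bv$, where $B\in\fb$, append a chain whose flux relative to the final density lies in $-Bv+\fa v$.

(iii) Let $n\geq2$ and $B\in\fa^{n-1}$. The hypothesis, applied to $Bv$, gives a chain with flux in $Bv+\fa Bv$. Thus $\fa^{n-1}\subseteq\cR(\fa^n)$, and we conclude by (ii) and induction.
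\end{proof}

\subsection{Determinantal ideals and trace radicals}

Let $\beta:U\times U'\to\cS_0$ be a bilinear map of real vector spaces. An {\bf $r$-minor} of $\beta$ is a determinant $\det(\beta(u_i,u'_j))_{1\leq i,j\leq r}$ with arbitrary $u_i\in U$ and $u'_j\in U'$. Let $I_r$ and $J_r$ be the ideals of $\cS_0$ generated by the $r$-minors of
\[
\cV_0\times\cS_0\to\cS_0,\ (u,a)\mapsto u[a],\qquad\text{and}\qquad \cE_0\times\cE_0\to\cS_0,\ (A,B)\mapsto\tr(AB),
\]
respectively. Both sequences are decreasing by Laplace expansion. Since $\dim\g=d$, we have
\begin{equation}\label{eq:ends}
I_0=J_0=\cS_0,\qquad I_{d+1}=0,\qquad J_{d^2+1}=0.
\end{equation}
We do not assume that these ideals are finitely generated. The following standard consequence of classical invariant theory takes the place of finite generation.

\begin{lemma}\label{lem:minors}
Modulo the ideal generated by the $(r+1)$-minors of $\beta$, a product of $n$ of its $r$-minors is a real linear combination of $n$-th powers of $r$-minors.
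\end{lemma}
\begin{proof}
Assume $r\geq1$. The given minors are minors of one matrix $Z=(\beta(u_i,u'_j))$ of size $m=nr$. For real matrices $P$ and $Q$ of sizes $r\times m$ and $m\times r$, the element $\det(PZQ)$ is an $r$-minor of $\beta$. So it suffices to express the product through the powers $\det(PZQ)^n$, modulo $(r+1)$-minors, when $Z$ is a matrix of indeterminates.

Let $X$ and $Y$ be matrices of indeterminates of sizes $m\times r$ and $r\times m$. By the second fundamental theorem of invariant theory \cite[Chapter~7]{BV}, the kernel of the substitution $Z\mapsto XY$ is generated by the $(r+1)$-minors of $Z$. So we may put $Z=XY$. Then an $r$-minor of $Z$ is a maximal minor of $X$ times a maximal minor of $Y$, and $\det(PZQ)=\det(PX)\det(YQ)$. By symmetry, it remains to show that every form of degree $n$ in the maximal minors of $X$ is a combination of the powers $\det(PX)^n$.

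Let $D\subseteq\bigwedge^r\RR^m$ be the cone of decomposable vectors. By the Cauchy-Binet formula, $\det(PX)=\langle\pi,\xi\rangle$, where $\pi,\xi\in D$ are the exterior products of the rows of $P$ and of the columns of $X$. Give the forms of degree $n$ on $\bigwedge^r\RR^m$ the scalar product $(p_1,p_2)=p_1(\partial)p_2$. Then $(\langle\pi,\cdot\rangle^n,p)=n!\,p(\pi)$. Hence a form orthogonal to all $\langle\pi,\cdot\rangle^n$ with $\pi\in D$ vanishes on $D$. Therefore every form agrees on $D$ with a combination of these powers.
\end{proof}

The {\bf trace radical} of an ideal $K\subseteq\cS_0$ is
\[
\fr(K)=\{A\in\cE_0\mid \tr(AB)\in K\text{ for all }B\in\cE_0\}.
\]
It is a two-sided ideal of $\cE_0$ containing $K\cE_0$.

\begin{lemma}\label{lem:radical}
We have $\fr(K)^{2^d-1}\subseteq K\cE_0$.
\end{lemma}
\begin{proof}
If $A\in\fr(K)$, then $\tr A^k\in K$ for all $k\geq1$. Newton's identities and the Cayley-Hamilton theorem give $A^d\in K\cE_0$. The Nagata-Higman theorem \cite{Hi} states that, in an associative algebra over a field of characteristic zero satisfying $x^d=0$, all products of $2^d-1$ elements vanish. Apply it to $\fr(K)/K\cE_0$.
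\end{proof}

\subsection{Moves along and across level sets}\label{sec:level}

In this subsection, we fix $r,s\geq0$ and two minors
\[
\Delta=\det\big(\bar u_i[a_j]\big)_{1\leq i,j\leq r},\qquad \Gamma=\det\big(\tr(A_i\bar B_j)\big)_{1\leq i,j\leq s},
\]
where $\bar u_i\in\cV_0$, $a_j\in\cS_0$ and $A_i,\bar B_j\in\cE_0$. We put
\[
\vep=\Delta\Gamma,\qquad \fr=\fr(I_rJ_{s+1}+I_{r+1}).
\]
Our goal is to realize $\vep^6\id$ modulo $\fr$.

Using the adjugates of the two matrices, form $\cS_0$-linear combinations $u_i$ of the $\bar u_k$, and $B_j$ of the $\bar B_k$, such that $u_i[a_j]=\Delta\delta_{ij}$ and $\tr(A_iB_j)=\Gamma\delta_{ij}$. Define
\[
\Pi=\Delta\,\id-\sum_ju_j\otimes da_j,\qquad A^\perp=\Gamma A-\sum_i\tr(AB_i)A_i\quad(A\in\cE_0).
\]
Then
\begin{equation}\label{eq:Pi}
da_k\circ\Pi=0,\qquad \Pi u_k=0,\qquad \Pi^2=\Delta\Pi.
\end{equation}
By the formula for a bordered determinant, $(\Pi w)[c]$ is the minor obtained from $\Delta$ by adding the row $w$ and the column $c$. Likewise $\tr(A^\perp B)$ is the minor obtained from $\Gamma$ by adding the row $A$ and the column $B$. As $\Delta\in I_r$, we get
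\begin{equation}\label{eq:bordered}
(\Pi w)[c]\in I_{r+1},\qquad \Delta A^\perp\in\fr,\qquad\forall\, w\in\cV_0,\ c\in\cS_0,\ A\in\cE_0.
\end{equation}

First we show that the change of the functions $a_k$ can be prescribed exactly, without dividing by $\Delta$.

\begin{lemma}\label{lem:slide}
For every $w\in\cV$, there are $\lambda_1,\dots,\lambda_r\in\Lambda$, with the same parameters as $w$, such that $\Omega=\Delta\big(w+\sum_j\lambda_j(w)u_j\big)$ satisfies
\[
a_k\circ e_\Omega=a_k+\Delta\,w[a_k],\qquad k=1,\dots,r.
\]
\end{lemma}
\begin{proof}
Introduce parameters $z_1,\dots,z_r,\sigma$, and put $W=w+\sum_jz_ju_j$. Define covectors $\alpha_k(\sigma)$ at the point $y$ by
\[
\alpha_k(\sigma)(\xi)=\frac{d}{d\eta}\Big|_{\eta=0}a_k\big(y\exp(\sigma W(y)+\eta\xi)\big).
\]
They lie in $\Lambda$ by \ref{Q2} and \ref{Q3}, and $\partial_\sigma(a_k\circ e_{\sigma W})=\alpha_k(\sigma)(W)$. Let $\kappa_k=\int_0^1(1-t)(\partial_\sigma\alpha_k)(t\Delta)\,dt\in\Lambda$. Taylor's formula in $\sigma$, evaluated at $\sigma=\Delta$, gives
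\begin{align*}
a_k\circ e_{\Delta W}&=a_k+\Delta\,W[a_k]+\Delta^2\kappa_k(W)\\
&=a_k+\Delta\,w[a_k]+\Delta^2\big(z_k+\kappa_k(W)\big).
\end{align*}
Since $\kappa_k(W)$ vanishes at $h=0$, we can solve $z_k=-\kappa_k(W)$ by \ref{Q4}. After substituting the solution into $W$ and $\kappa_k$, we have
\[
z_k+\sum_j\kappa_k(u_j)z_j=-\kappa_k(w).
\]
The matrix $(\delta_{kj}+\kappa_k(u_j))$ is the identity at $h=0$, so it is invertible over $\cS$. Hence $z_j=\lambda_j(w)$ with $\lambda_j\in\Lambda$, and $\Omega=\Delta W$ is as required.
\end{proof}

The next move preserves all the functions $a_k$. Because of this, the coefficients substituted into it are differentiated only along the level sets, and such derivatives lie in $I_{r+1}$. So the coefficients can be treated as constants, and a partial differential equation for the move becomes a finite system.

\begin{prop}\label{prop:along}
We have $\vep^3\Pi\in\cR(\fr)$.
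\end{prop}
\begin{proof}
Fix a density $\rho$ and $v\in\cV_0$. Apply Lemma~\ref{lem:slide} to $w=\vep^2\sum_{i=1}^sx_i\Pi A_iv$, where $x\in\RR^s$ is a parameter. We obtain
\[
\Omega(x)=\vep^2\Delta\sum_ix_i\Big(\id+\sum_ju_j\otimes\lambda_j(x)\Big)\Pi A_iv\ \in\ \cE v,
\]
with $\Omega(0)=0$. By Eq.~\eqref{eq:Pi} we have $w[a_k]=0$, so $a_k\circ e_{\Omega(x)}=a_k$. Let $X_i$ and $\varrho$ be as in Lemma~\ref{lem:substitution}. Eq.~\eqref{eq:transport} gives $X_i[a_k]=0$ for all $k$, and therefore
\begin{equation}\label{eq:tangent}
\Pi X_i=\Delta X_i.
\end{equation}

First we compute $\varrho X_i$. Write $\Omega=\vep^2V$ with $V\in\cV$. Both $\ad\Omega$ and $\Omega'=\vep^2V'+2\vep\,V\otimes d\vep$ lie in $\vep\cE^\circ$. So $E(\Omega)$, $N(\Omega)$ and $N(\Omega)^{-1}$ lie in $\id+\vep\cE^\circ$, and $\det N(\Omega)\in1+\vep\cS^\circ$. Also,
\[
\rho\circ e_\Omega-\rho=\vep^2\int_0^1\partial_\sigma(\rho\circ e_{\sigma V})\big|_{\sigma=t\vep^2}\,dt\ \in\ \vep\cS^\circ.
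\]
Since $\rho$ is invertible, it follows that $\varrho N(\Omega)^{-1}E(\Omega)=\rho(\id+\vep C)$ for some $C=C(x)\in\cE^\circ$. Moreover,
\[
\partial_{x_i}\Omega=\vep^2\Delta D_iv,\qquad D_i=\Pi A_i+\sum_ju_j\otimes\zeta_{ij},
\]
where $\zeta_{ij}=\partial_{x_i}\big(\sum_kx_k\,\lambda_j\circ\Pi A_k\big)\in\Lambda$. Thus $\varrho X_i=\rho\vep^2\Delta(\id+\vep C)D_iv$. We apply $\Pi$ to this equality, and use Eq.~\eqref{eq:tangent} together with $\Pi D_i=\Delta\Pi A_i$ and $\vep=\Delta\Gamma$. After cancelling one factor $\Delta$, we get
\begin{equation}\label{eq:key}
\varrho X_i=\rho\vep^2\Delta\,\Pi(A_i+\Gamma CD_i)v.
\end{equation}
The cancellation is valid because both sides of Eq.~\eqref{eq:key} vanish wherever $\Delta$ does.

Next we choose the move. Put $H(x)=\sum_ix_i\int_0^1(CD_i)(tx)\,dt\in\cE^\circ$. By \ref{Q4}, there is $\theta\in(\cS_0)^s$ such that
\[
\theta_i=\tr(ZB_i),\qquad\text{where } Z=\rho^{-1}\id-H(\theta)\in\cE_0.
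\]
Then $\sum_i\theta_iA_i=\Gamma Z-Z^\perp$, and Eq.~\eqref{eq:key} gives
\begin{align}
\sum_i\theta_i\int_0^1(\varrho X_i)(t\theta)\,dt
&=\rho\vep^2\Delta\,\Pi\big(\Gamma Z-Z^\perp+\Gamma H(\theta)\big)v\notag\\
&=\vep^3\Pi v-\rho\vep^2\,\Pi(\Delta Z^\perp)v.\label{eq:frozen}
\end{align}
By Eq.~\eqref{eq:bordered}, this lies in $\vep^3\Pi v+\fr v$.

Finally we compare \eqref{eq:frozen} with the flux \eqref{eq:substitution} of the move $\Omega(t\theta)$, which is subordinate to $v$. By Eq.~\eqref{eq:key}, $X_k(t\theta)$ is a finite sum $\sum_lg_l(t)\Pi\tau_l$ with $g_l\in\cS$ and $\tau_l\in\cT$. Hence
\[
M_{ik}=\sum_lg_l(t)\,(\Pi\tau_l)[\theta_i]\ \in\ I_{r+1}\cS
\]
by Eq.~\eqref{eq:bordered}. So the entries of $\adj(1+tM)-1$ lie in $I_{r+1}\cS$ too. The elements of $I_{r+1}$ do not depend on $t$, and $\varrho X_i\in\cE v$. Therefore the flux differs from \eqref{eq:frozen} by an element of $I_{r+1}\cE_0v\subseteq\fr v$.
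\end{proof}

Now we transport across the level sets, changing one of the functions $a_j$ at a time.

\begin{prop}\label{prop:across}
We have $\vep^6\id\in\cR(\fr)$.
\end{prop}
\begin{proof}
Let $\rho$ be a density, $g\in\cS_0$ and $1\leq j\leq r$. We claim that there is a move in $g\cV$ whose flux $\Phi$ relative to $\rho$ satisfies
\begin{equation}\label{eq:claim}
\Phi\in g\cV_0,\qquad \Phi[a_k]=\delta_{jk}\Delta^2g\quad(1\leq k\leq r).
\end{equation}
Apply Lemma~\ref{lem:slide} to $w=xu_j$, with one parameter $x$. We get $\Omega(x)\in x\Delta\cV$ with $a_k\circ e_{\Omega(x)}=a_k+\delta_{jk}x\Delta^2$. The vector field $X=X_1$ of Lemma~\ref{lem:substitution} has the form $\Delta Y$ with $Y\in\cV$. Eq.~\eqref{eq:transport} gives $\delta_{jk}\Delta^2=X[a_k]+\delta_{jk}xX[\Delta^2]$, so
\[
\varrho X[a_k]=\delta_{jk}\Delta^2b(x),\qquad b(x)=\varrho\,(1-2xY[\Delta])\in1+\cS^\circ.
\]
By \ref{Q4}, the equation $\theta=g\big/\int_0^1b(t\theta)\,dt$ has a solution, and it lies in $g\cS_0$. The adjugate of a $1\times1$ matrix is $1$, so the move $\Omega(t\theta)$ has flux $\theta\int_0^1(\varrho X)(t\theta)\,dt$. This proves the claim.

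Now fix $\rho$ and $v\in\cV_0$, and put $q=\vep^3\Delta$. Apply the claim successively for $j=1,\dots,r$ with $g=q\,v[a_j]$, each time relative to the current final density. Since $gu=q(u\otimes da_j)v$ for $u\in\cV$, we obtain a chain subordinate to $v$ with flux $qCv$ for some $C\in\cE_0$. Put $D=\Delta^2\id-C$. Eq.~\eqref{eq:claim} says that $q\,(Dv)[a_k]=0$ for all $k$. As $\vep$ vanishes wherever $q$ does, we also have $\vep^3(Dv)[a_k]=0$. By the definition of $\Pi$, it follows that
\[
q\Delta^2v-qCv=qDv=\vep^3\Pi Dv.
\]
By Proposition~\ref{prop:along} and Lemma~\ref{lem:realizable}(i), we have $\vep^3\Pi D\in\cR(\fr)$. Appending a suitable chain, we obtain a total flux in $q\Delta^2v+\fr v$. Thus $\vep^3\Delta^3\id\in\cR(\fr)$, and multiplication by $\Gamma^3$ finishes the proof.
\end{proof}

\subsection{Exact realization of fluxes}

\begin{theorem}\label{thm:flux}
For every density $\rho$ and every $v\in\cV_0$, there is a chain subordinate to $v$ whose flux relative to $\rho$ equals $v$. In particular, its map $P$ satisfies
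\[
P^*(\rho\mu)=(\rho+\Div v)\,\mu
\]
on every system of dimension $d$.
\end{theorem}
\begin{proof}
Put $K_{r,s}=I_rJ_s+I_{r+1}$. By Eq.~\eqref{eq:ends},
\[
K_{0,0}=\cS_0,\qquad K_{r,d^2+1}=I_{r+1}=K_{r+1,0},\qquad K_{d+1,0}=0.
\]
We have $\id\in\cR(\cE_0)$, and we want $\id\in\cR(0)$. So it suffices to prove that $\id\in\cR(K_{r,s}\cE_0)$ implies $\id\in\cR(K_{r,s+1}\cE_0)$.

Assume the former, and let $\fr=\fr(K_{r,s+1})$. By Lemma~\ref{lem:realizable}(iii), we have $\id\in\cR(K_{r,s}^6\cE_0)$. Let $I\subseteq I_r$ and $J\subseteq J_s$ be the ideals generated by the sixth powers of all minors $\Delta$ and $\Gamma$ as in Section~\ref{sec:level}, respectively. Lemma~\ref{lem:minors} gives
\[
K_{r,s}^6\subseteq I_r^6J_s^6+I_{r+1}\subseteq(I+I_{r+1})(J+J_{s+1})+I_{r+1}\subseteq IJ+K_{r,s+1}.
\]
The right ideal $\cR(\fr)$ contains $IJ\cE_0$ by Proposition~\ref{prop:across}. It also contains $\fr$, and hence $K_{r,s+1}\cE_0$. Therefore $K_{r,s}^6\cE_0\subseteq\cR(\fr)$, and Lemma~\ref{lem:realizable}(ii) shows that $\id\in\cR(\fr)$.

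By Lemma~\ref{lem:realizable}(iii) again, $\id\in\cR(\fr^{2^d-1})$. Lemma~\ref{lem:radical} now gives $\id\in\cR(K_{r,s+1}\cE_0)$, as required. The last assertion is Eq.~\eqref{eq:flux}.
\end{proof}

Taking $\rho=1$ and $v=f$, and using Proposition~\ref{prop:basic}, we obtain an equivariant form of Moser's theorem for small perturbations.

\begin{coro}
The equation $P_h^*\mu=(1+h\Div F)\mu$, for an arbitrary vector field $F$ on a Lie group, has a solution with $P_0=\id$ that is computed by quadratures and is equivariant under affine isomorphisms.
\end{coro}

\section{Volume-preserving aromatic integrators}\label{sec:methods}

In this section, we let the dimension vary again and apply Theorem~\ref{thm:flux} to numerical integration. The corrections needed in dimension $d$ can be chosen to vanish in all smaller dimensions. This is why one series serves for all systems.

\begin{theorem}\label{thm:main}
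For every $p\geq1$, there is a method $\psi$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\Div F=0$, then $\psi_h^*\mu=\mu$. More generally, if $\Div F$ is a constant $c$, then $\psi_h^*\mu=e^{ch}\mu$.
\item It has order $p$ on every system.
\item In each dimension it is the map of a chain. Hence it is computed by quadratures, depends on $(h,F)$ only through $hF$, and is equivariant under affine isomorphisms.
\item It is aromatic. In particular, on $\RR^d$ its Taylor expansion is an aromatic B-series whose coefficients do not depend on $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof, moves are defined on all systems unless we say otherwise. Fluxes of chains are taken relative to the density $1$, and are defined on each system by the same integrals as before.

First we choose an initial move and a target flux. Write the exact flow as $e_{\Theta(h)}$ with $\Theta(0)=0$. Its tangent map sends $F$ to its derivative in $h$, so Lemma~\ref{lem:transport} gives $N(\Theta)F=E(\Theta)\partial_h\Theta$, that is,
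\[
\partial_h\Theta=E(\Theta)^{-1}F+F\rhd\Theta.
\]
By recursion, $\Theta\sim\sum_{k\geq1}\omega_k$ with $\omega_k\in\cT$ of degree $k$. Let $\cC_0$ be the chain consisting of the single move $\sum_{k\leq p}t^k\omega_k$. This move differs from $\Theta(th)$ by $O(h^{p+1})$. For the family $\Theta(th)$, we have $X_t=f$, and Eq.~\eqref{eq:transport} gives $\rho_t\sim\sum_kt^kj_k/k!$, where the aromas $j_k$ are defined by $j_0=1$ and $j_{k+1}=\Div(j_kf)$. Hence the flux of $\cC_0$ is $w+O(h^{p+1})$, where
\[
w=\Big(\int_0^1e^{t\Div f}\,dt+\sum_{k=0}^{p-1}\frac{j_k-(\Div f)^k}{(k+1)!}\Big)f\ \in\ \cV_0.
\]
If $\Div F=c$ is constant, then $j_k=(ch)^k$, and so
\begin{equation}\label{eq:target}
1+\Div w=e^{ch}.
\end{equation}

Next we construct chains $\cC_1,\cC_2,\dots$ such that
\begin{enumerate}[(a)]
\item the flux of $\cC_d$ equals $w$ on all systems of dimension at most $d$;
\item $\cC_d$ is obtained from $\cC_{d-1}$ by appending moves which are $O(h^{p+1})$ on all systems and vanish on systems of dimension less than $d$.
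\end{enumerate}
Condition (a) is trivial for $d=0$. Suppose that $\cC_{d-1}$ is given, and restrict to dimension $d$ as in Section~\ref{sec:endo}. Let $\Phi\in\cV_0$ be the flux of $\cC_{d-1}$, and put $v=w-\Phi$. By (b) and the choice of $w$, we have $v=O(h^{p+1})$. On a suspension, every move of $\cC_{d-1}$ acts only on the first factor, by Proposition~\ref{prop:basic}(iii). So (a) shows that $v$ vanishes on all suspensions of dimension $d$.

Theorem~\ref{thm:flux} provides a chain subordinate to $v$ with flux $v$ relative to the density $1+\Div\Phi$. Its moves lie in $\cE v$, so they are $O(h^{p+1})$ and vanish on suspensions. Each of them is the restriction to dimension $d$ of an element of the unrestricted class $\cV$. From this element subtract its value at $t=0$, and then subtract the Taylor polynomial of degree $p$ in $h$ of the result. That polynomial belongs to $\cV$ by Proposition~\ref{prop:basic}(i), and neither subtraction changes anything in dimension $d$. We obtain moves that are defined and $O(h^{p+1})$ on all systems. They vanish in dimensions less than $d$ by Proposition~\ref{prop:basic}(iii). Appending them to $\cC_{d-1}$ gives $\cC_d$.

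Define $\psi$ on systems of dimension $d$ as the map of $\cC_d$. Then (i) follows from (a) and Eqs.~\eqref{eq:flux} and \eqref{eq:target}. Statement (ii) follows from (b) and the choice of $\cC_0$, and (iii) follows from Proposition~\ref{prop:basic}.

It remains to prove (iv). Let $\cC_d=(\Omega^1,\dots,\Omega^n)$. By Eq.~\eqref{eq:taylor} and Proposition~\ref{prop:basic}(i), the map of $\cC_d$, considered on all systems, is an aromatic method. Its series is
\[
S^{(d)}=\exp^\cdot(\Omega^n_1)*_\rhd\cdots*_\rhd\exp^\cdot(\Omega^1_1),
\]
where each $\Omega^i_1$ is replaced by its Taylor expansion. Let $Z_{k,d}$ be the space of elements of degree $k$ in $\cA\otimes\uu(\cT)$ that act as zero on all systems of dimension at most $d$. For fixed $k$ these spaces are finite-dimensional and decrease with $d$, so they are constant from some $d_k$ on. The elements of $Z_{k,d_k}$ then act as zero on every system. By (b), we have $S^{(d)}_k-S^{(d_k)}_k\in Z_{k,d_k}$ for all $d\geq d_k$. On any given system, $\psi$ is the map of $\cC_d$ for all large $d$. Hence $S=\sum_kS^{(d_k)}_k$ is a series for $\psi$ on every system.
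\end{proof}

Equivariance allows us to preserve volume and symmetries at the same time.

\begin{coro}\label{coro:symmetric}
The method $\chi_h=\psi_{-h/2}^{-1}\circ\psi_{h/2}$ is aromatic, has order $p$, is computed by quadratures, preserves volume when $\Div F=0$, and satisfies $\chi_{-h}=\chi_h^{-1}$. If $\alpha$ is an affine transformation of $G$, then
\[
\alpha_*F=F\ \Longrightarrow\ \alpha\chi_h\alpha^{-1}=\chi_h,\qquad \alpha_*F=-F\ \Longrightarrow\ \alpha\chi_h\alpha^{-1}=\chi_h^{-1}.
\]
\end{coro}
\begin{proof}
For $\Omega\in\cV_0$ we have $e_\Omega^{-1}(q)=q\exp\xi$, where $\xi=-\Omega(q\exp\xi)$. This is a system as in Definition~\ref{defn:quadratures}(e), so $\chi$ is computed by quadratures. It is aromatic because series with constant term $1$ form a group under $*_\rhd$. The order, the preservation of volume and the identity $\chi_{-h}=\chi_h^{-1}$ are immediate. By Theorem~\ref{thm:main}(iii), $\alpha\chi_h\alpha^{-1}$ is the method $\chi_h$ applied to $\alpha_*F$, and replacing $F$ by $-F$ amounts to replacing $h$ by $-h$.
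\end{proof}

The exact flow is itself aromatic and volume-preserving. The next example confirms that chains cannot reproduce it, even as a formal series.

\begin{exam}
Let $G=\RR^2$ and $F(y)=(1,g(y_1))$. On this system, $\cT$ is spanned by $f$ and the fields $(0,h^{k+1}g^{(k)})$ with $k\geq1$, and all aromas of positive degree vanish. By induction on Definition~\ref{defn:integral-aromas}, every integral aroma equals its value at $h=0$. Hence the map of any chain changes $y_2$ by a finite sum
\[
\sum_{i,k}b_{ik}\,h^{k+1}g^{(k)}(y_1+c_ih),
\]
with constants $b_{ik},c_i$ independent of $g$. The exact flow changes $y_2$ by $\int_0^hg(y_1+t)\,dt$. Take $y_1=0$ and $g(t)=\prod_i(t-c_i)^{2m}$ with $m$ large. Both expressions are then polynomials in $h$. At $h=1$ the first is zero and the second is positive, so their Taylor series differ.
\end{exam}

\begin{remark}
Theorem~\ref{thm:main} is an existence result. Volume is preserved exactly when the integrals and implicit equations are evaluated exactly, as for the methods of \cite{FS,Qu}. The construction rests on finitely many polynomial identities, but the resulting formulas are very large, and we have estimated neither their size nor the admissible step size.

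Some dependence on $d$ is unavoidable for chains. For $F(y)=Ay$ with $A$ nilpotent, the map of a fixed chain is a fixed polynomial in $hA$. On the other hand, an aromatic B-series method that preserves volume in all dimensions agrees with the exact flow on all unbranched trees \cite[proof of Theorem~4.18]{LMMV}, so it gives $\exp(hA)$. It remains open whether a practical method of this kind exists, already for $d=3$.
\end{remark}

\end{document}
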